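\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\pfbox}{\hfill\mbox{$\Box$}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\begin{document}

\title{Consensus Control for Heterogeneous Multi-Agent Systems\\
over Uniformly Connected Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a heterogeneous linear multi-agent system (MAS) whose agents
must track a common reference while measuring only relative outputs over a
time-varying digraph. We prove that a linear protocol with bounded gains can
achieve uniform exponential output consensus if and only if the digraph is
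uniformly connected and each agent could track the reference on its own,
given its tracking error. The agents may be arbitrarily unstable and
non-minimum phase, and the digraph may be disconnected at every instant.
Whenever the problem is solvable, it is solved by one protocol, which each
agent designs from its own model and the reference model, with no knowledge
of the graph or of the number of agents. Controller states are not
exchanged. Each agent broadcasts a single scalar gain, computed from its own
Riccati equation. Local optimal state feedback gains are used without
scaling, their decay rate is attained on every uniformly connected digraph,
and collective robustness follows from local tests. Two examples show that
the problem can be unsolvable if the relative outputs are available only
through the usual fixed sums, or if they reach linear controllers with no
side information.
\end{abstract}

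\section{Introduction}

\noindent For agents with integrator dynamics, consensus does not require the
interaction graph to be connected at any given instant. It is enough that the
graph be connected on average over windows of a fixed length \cite{jlm,mor}.
This condition, called uniform or joint connectivity, was later shown to
suffice for identical linear agents without exponentially unstable modes
\cite{ss}, and for heterogeneous agents that measure their own outputs and
synchronize local copies of a reference model \cite{wsa}.

The problem is harder for non-introspective agents, which measure only the
differences between their outputs and those of their neighbors. For a fixed
graph, Grip, Yang, Saberi and Stoorvogel \cite{gyss} solve it with high gain
observers. Alvergue, Pandey, Gu and Chen \cite{apgc}, whose work is our
starting point, use positive realness to retain locally optimal gains. Their
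main result \cite[Theorem 4]{apgc} gives output consensus when the graph is
fixed and connected, the agents contain the reference dynamics, and a diagonal
matrix $D$ solving a matrix inequality for the whole graph is known. Their
agents exchange estimates and control signals, and they leave open how local
robustness carries over to the collective dynamics. The exchange of controller
states is avoided in \cite{gss,ygszs} for minimum phase agents, and in
\cite{ygszs} the graph may switch among connected digraphs. The high gain
design of \cite{mydj} admits disconnected graphs, provided that connected ones
are active for a large enough fraction of the time. The designs of
\cite{nlss} need no knowledge of the graph, but assume introspective agents.

Under uniform connectivity alone, exponentially unstable dynamics are an
obstacle even for identical agents that measure relative states. Chen, Liu and
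Huang \cite{clh}, extending the leaderless result of \cite{wzf}, recently
obtained leader-following consensus by static feedback over undirected jointly
connected graphs, when the instability of the agents is below a threshold
determined by the switching graph. The distributed observer of \cite{kls} is
subject to a similar restriction. Xu et al.\ \cite{xu} treat unstable
identical agents by discarding the edges that are not currently reachable from
the leader. Their analysis of random link failures rests on the periods during
which an entire path from the leader is active.

This paper gives a necessary and sufficient condition for output consensus of
heterogeneous non-introspective agents (Theorem \ref{main}). Compared with
\cite{apgc}, the graph is only uniformly connected, $D$ is not needed, no
controller states are exchanged, and the hypothesis on the agents is the
weakest possible. Compared with \cite{clh}, the graph may be directed, no
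dwell time is needed, and there is no threshold on the instability. In fact
any decay rate can be assigned, independently of the graph, when the agents
are controllable. We also obtain a collective robustness result from local
conditions. The price is that the gains vary with time and that each agent
broadcasts one scalar. The examples in Section 5 show that a price of this
kind has to be paid.

In our protocol each agent runs an LQG-type controller and regards the
tracking error of a neighbor as measurement noise. The neighbor announces a
bound on the size of that noise. Thus the scaling is chosen by the agent being
measured, whereas $D$ in \cite{apgc} scales the agent that measures.
Weighting neighbors by the quality of their information is an established idea
in estimation. It underlies covariance intersection \cite{ju} and its use in
cooperative localization \cite{cngr,ccm}, and the freshness indices with which
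Mitra, Richards, Bagchi and Sundaram \cite{mrbs} build discrete-time
distributed observers of arbitrary rate over time-varying graphs. Coupled
dissipation inequalities for distributed filters appear in \cite{ugr}. In
those works estimates are transmitted. What we add is a second matrix equation
that accounts for the control loop, so that no estimate has to be transmitted,
and a proof that the resulting coupled equations stay bounded under uniform
connectivity.

We write $M'$ for the transpose of $M$, $|\cdot|$ for the Euclidean norm and
$\|\cdot\|$ for the induced norm. Inequalities between symmetric matrices
refer to the semidefinite order. Differential equations and inequalities hold
almost everywhere. The letter $c$ denotes a positive constant that may change
from line to line.

\section{Preliminaries}

We first fix the class of graphs and the control problem, and then prove the
lemma through which connectivity enters the analysis.

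\subsection{Time-Varying Graphs}

Let $\cN=\{1,\dots,N\}$ index the agents, and let node $0$ be the reference.
The graph is given by bounded measurable weights $a_{ij}(t)\geq0$, $t\geq 0$,
for $i\in\cN$ and $j\in\cN\cup\{0\}$, with $a_{ii}=0$. When $a_{ij}(t)>0$,
agent $i$ measures its output relative to node $j$. Sums over $j$ include
$j=0$.

The graph is {\it uniformly connected} if there are $T,\delta>0$ such that,
for every $t\geq T$ and every nonempty $S\subseteq\cN$,
\begin{align}\label{uc}
 \int_{t-T}^t a_{ij}(\tau)\,d\tau\geq\delta
 \quad\mbox{for some } i\in S,\ j\in(\cN\cup\{0\})\setminus S.
\end{align}
Equivalently, in each window the edges of integrated weight at least $\delta$
contain a spanning tree rooted at node $0$. The tree may depend on the window,
and its edges need not be active together. The fixed graphs of \cite{apgc},
with $a_{i0}=1$ at one root agent, and the jointly connected graphs of
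\cite{clh} are special cases.

\subsection{Problem Formulation}

The agents and the reference model are
\begin{align}\label{ag}
 \dot x_i=A_ix_i+B_iu_i,\quad y_i=C_ix_i\quad(i\in\cN),\qquad\quad
 \dot x_0=A_0x_0,\quad y_0=C_0x_0,
\end{align}
with $x_i\in\R^{n_i}$, $u_i\in\R^{m_i}$ and $y_i\in\R^p$. We assume
$C_0\neq0$ and that all eigenvalues of $A_0$ lie in the closed right half
plane. In particular $\|e^{-A_0t}\|$ grows at most polynomially for $t\geq0$.

A {\it linear protocol} is a family of controllers
\begin{align}\label{lp}
 \begin{bmatrix}\dot\xi_i\\ u_i\end{bmatrix}
 =G_i(t)\xi_i+\sum_j a_{ij}(t)H_{ij}(t)(y_i-y_j)
\end{align}
with bounded measurable coefficients. In our necessity results the
coefficients may depend on all the models and on the entire graph, including
its future. If terms $a_{ij}(t)E_{ij}(t)\xi_j$, $j\in\cN$, with bounded
measurable $E_{ij}$ are added to (\ref{lp}), we speak of a protocol {\it with
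state exchange}. The observer-based protocol of \cite{apgc} is of the latter
kind.

Let $X$ collect all $x_i$ and $\xi_i$, $i\in\cN$. A protocol achieves
{\it uniform output consensus} if there are $c,\mu>0$ such that, for all
$t\geq t_0\geq0$ and all solutions,
\begin{align}
 |X(t)|&\leq ce^{-\mu(t-t_0)}|X(t_0)|\qquad\mbox{when } x_0=0,\label{c1}\\
 |y_i(t)-y_0(t)|&\leq ce^{-\mu(t-t_0)}\big(|X(t_0)|+|x_0(t_0)|\big),
 \qquad i\in\cN.\label{c2}
\end{align}

The references that agent $i$ can reproduce with zero input form the
$A_0$-invariant subspace
\[
 \cV_i=\{v\in\R^{n_0}:\ C_ie^{A_it}x\equiv C_0e^{A_0t}v\ \mbox{ for some }
 x\in\R^{n_i}\}.
\]
We shall use two conditions on the individual agents.

\medskip\noindent{\bf (A1)}\ $(A_i,B_i)$ is stabilizable and $(C_i,A_i)$ is
detectable.

\medskip\noindent{\bf (A2)}\ The regulator equations
\begin{align}\label{reg}
 A_i\Pi_i+B_i\Gamma_i=\Pi_iA_0,\qquad C_i\Pi_i=C_0
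\end{align}
have a solution with $\Gamma_iv=0$ for all $v\in\cV_i$.

\begin{remark}\label{rem1}{\em
Equations (\ref{reg}) are classical \cite{fr}. The proof in \cite{apgc} uses
a solution with $\Gamma_i=0$ (Corollary 3 there), a special case of (A2). The
requirement on $\cV_i$ is usually free of cost. Under (A1), each $v\in\cV_i$
is matched by exactly one $x=\Pi_i^\circ v$ in the spectral subspace of $A_i$
for the closed right half plane, and $(\Pi_i^\circ,0)$ solves (\ref{reg}) on
$\cV_i$. If $A_0$ is diagonalizable, this can be combined with any solution of
(\ref{reg}) on an invariant complement of $\cV_i$, so (A2) is just the
solvability of (\ref{reg}). Likewise (A2) holds if
$\left[\begin{smallmatrix}A_i-sI&B_i\\C_i&0\end{smallmatrix}\right]$ has full
row rank at every eigenvalue $s$ of $A_0$. Indeed the remaining columns of
$(\Pi_i,\Gamma_i)$ must satisfy inhomogeneous regulator equations, which are
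then solvable for every right hand side \cite[Theorem 1.9]{hu}.
}\end{remark}

\subsection{A Fundamental Lemma}

In the lemma below, $q_i$ will be the logarithm of the uncertainty of agent
$i$. Uncertainty grows at a limited rate, and it is reduced by measuring a
neighbor whose own uncertainty has been low for some time.

\begin{lemma}\label{le1}
Let $q_0\equiv0$, let $q_1,\dots,q_N:[0,\infty)\to[0,\infty)$ be continuous,
and let $g,h,\gamma,T>0$. Suppose that
\begin{itemize}
\item[\rm(i)] $q_i(t)\leq q_i(r)+g(t-r)$ for all $i$ and $0\leq r\leq t$;
\item[\rm(ii)] for every $t\geq T$ and every nonempty $S\subseteq\cN$ there are
$i\in S$, $j\in(\cN\cup\{0\})\setminus S$ and $r\in[0,t]$ with
$q_i(t)\leq\gamma+q_j(r)-h(t-r)$.
\end{itemize}
Then $q_1,\dots,q_N$ are bounded.
\end{lemma}

Proof: Define $\gamma_1=0$ and $\gamma_{k+1}=(1+g/h)(\gamma_k+\gamma)$. Fix
$t^*$, and let $m$ be the maximum of $q_i(t)$ over $i\in\cN$ and
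$t\in[0,t^*]$. We show that
\begin{align}\label{mb}
 m\leq\gamma_N+\max\{\gamma,\ \max_iq_i(0)+gT\}.
\end{align}
Suppose not. We construct sets $S_k\subseteq\cN$ with $k$ elements and times
$t_k\leq t^*$ such that
\begin{align}\label{ind}
 q_i(t_k)\geq m-\gamma_k\qquad\mbox{for all } i\in S_k .
\end{align}
For $k=1$ take an index and a time at which the maximum is attained. Assume
(\ref{ind}) for some $k\leq N$. Since $m-\gamma_k>\max_iq_i(0)+gT$, property
(i) forces $t_k>T$. By (ii) there are $j\notin S_k$ and $r\leq t_k$ with
\[
 m-\gamma_k\leq\gamma+q_j(r)-h(t_k-r).
\]
Here $j\neq0$, because $m-\gamma_k>\gamma$. Hence $q_j(r)\leq m$, which gives
$t_k-r\leq(\gamma_k+\gamma)/h$. The same inequality gives
$q_j(r)\geq m-\gamma_{k+1}$. For $i\in S_k$, property (i) yields
\[
 q_i(r)\geq m-\gamma_k-g(\gamma_k+\gamma)/h\geq m-\gamma_{k+1}.
\]
So (\ref{ind}) holds for $S_{k+1}=S_k\cup\{j\}$ and $t_{k+1}=r$. At $k=N$ this
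produces $N+1$ elements of $\cN$, which is absurd. Thus (\ref{mb}) holds, and
its right hand side does not depend on $t^*$.
\pfbox

\section{Distributed Stabilization}

In this section $y_0=0$, each $(A_i,B_i)$ is stabilizable, and each
$(C_i,A_i)$ is observable. To treat robustness at the same time, we let
$\dot x_i=A_ix_i+B_iu_i+f_i$ and add a noise $\eta_{ij}$ to the measurement
$y_i-y_j$. The signals $f_i$ and $\eta_{ij}$ are measurable and locally bounded.

Agent $i$ chooses any stabilizing state feedback gain $F_i$, for instance its
LQR gain, and a matrix $Q_i>0$. It also chooses $\lambda_i,\kappa_i>0$ such
that, with $\theta_i=\lambda_i+\kappa_i$, the second of the matrices
\[
 \tilde A_i=A_i+\theta_iI,\qquad \tilde A_{F_i}=A_i-B_iF_i+\theta_iI
\]
is Hurwitz. Thus $\lambda_i$ can be any positive number below the decay rate of
$A_i-B_iF_i$. The shift by $\theta_i$ is the usual device for a prescribed
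degree of stability \cite{am}. The agent normalizes its own weights by
\[
 b_{ij}(t)=\frac{\kappa_i\,a_{ij}(t)}{1+\sum_ka_{ik}(t)},
 \qquad\mbox{so that}\quad\sum_jb_{ij}\leq\kappa_i .
\]
Starting from any $P_i(0)>0$ and $R_i(0)>0$, it computes
\begin{align}
 \dot P_i&=\tilde A_iP_i+P_i\tilde A_i'+Q_i-s_iP_iC_i'C_iP_i,\label{P}\\
 \dot R_i&=\tilde A_{F_i}R_i+R_i\tilde A_{F_i}'+Q_i+s_iP_iC_i'C_iP_i,\label{R}\\
 s_i&=\sum_jb_{ij}w_j,\qquad
 w_i=\frac{1}{1+\tr\,(C_i\Sigma_iC_i')},\qquad\Sigma_i=P_i+R_i,\label{w}
\end{align}
where $w_0=1$, and it broadcasts the scalar $w_i$. Its controller is
\begin{align}\label{ctrl}
 \dot{\hat x}_i=A_i\hat x_i+B_iu_i
 +P_iC_i'\sum_jb_{ij}w_j\,(y_i-y_j+\eta_{ij}-C_i\hat x_i),
 \qquad u_i=-F_i\hat x_i .
\end{align}
Equations (\ref{P})--(\ref{w}) do not involve the states, so (\ref{ctrl}) is
linear. The agent needs only the three sums $\sum_ja_{ij}$, $\sum_ja_{ij}w_j$
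and $\sum_ja_{ij}w_j(y_i-y_j)$, and need not know who its neighbors are.

The matrices $P_i$ and $R_i$ play the roles of the covariances of
$\epsilon_i=x_i-\hat x_i$ and $\hat x_i$ in an LQG loop. Accordingly we set
\[
 V_i=\epsilon_i'P_i^{-1}\epsilon_i+\hat x_i'R_i^{-1}\hat x_i,\qquad V_0=0,
 \qquad W=\max_{i\in\cN}V_i,\qquad\lambda=\min_{i\in\cN}\lambda_i .
\]
Our first result holds whether or not the graph is connected.

\begin{theorem}\label{th1}
For every graph, $(\ref{P})$--$(\ref{w})$ have a positive definite solution on
$[0,\infty)$, and $P_i^{-1}$ and $R_i^{-1}$ are bounded. If
$|\eta_{ij}|^2+f_i'Q_i^{-1}f_i/\kappa_i\leq\beta$ for all $i$, $j$ and $t$,
then
\begin{align}\label{cert}
 w_i(t)|y_i(t)|^2\leq W(t)\leq e^{-2\lambda(t-t_0)}W(t_0)+\beta,
 \qquad t\geq t_0\geq0 .
\end{align}
\end{theorem}

Proof: As long as all $P_j$ and $R_j$ are positive definite, $0<w_j\leq1$ and
$0\leq s_i\leq\kappa_i$. With $\rho_i=1+\tr P_i$, equation (\ref{P}) gives
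\begin{align}\label{grow}
 \dot\rho_i\leq g\rho_i
\end{align}
for a constant $g>0$. Adding (\ref{P}) and (\ref{R}) gives
\begin{align}\label{Sig}
 \dot\Sigma_i=\tilde A_{F_i}\Sigma_i+\Sigma_i\tilde A_{F_i}'
 +B_iF_iP_i+P_iF_i'B_i'+2Q_i .
\end{align}
Hence $P_i$ and $R_i$ do not blow up in finite time. Since $Q_i>0$, each of
$Z=P_i^{-1}$ and $Z=R_i^{-1}$ satisfies
$\frac{d}{dt}\tr Z\leq c_1(1+\tr Z)-c_2(\tr Z)^2$ with constants $c_1,c_2>0$.
So these inverses are bounded, and the solution is global.

Put $\nu_{ij}=C_i\epsilon_i-y_j+\eta_{ij}$ and
$\nu_i=\sum_jb_{ij}w_j\nu_{ij}$. Then
\[
 \dot\epsilon_i=A_i\epsilon_i-P_iC_i'\nu_i+f_i,\qquad
 \dot{\hat x}_i=(A_i-B_iF_i)\hat x_i+P_iC_i'\nu_i .
\]
Using (\ref{P}) and
$2\epsilon_i'P_i^{-1}f_i-\epsilon_i'P_i^{-1}Q_iP_i^{-1}\epsilon_i
\leq f_i'Q_i^{-1}f_i$, we obtain
\begin{align*}
 \frac{d}{dt}\,\epsilon_i'P_i^{-1}\epsilon_i
 &\leq-2\theta_i\epsilon_i'P_i^{-1}\epsilon_i+f_i'Q_i^{-1}f_i
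 +\sum_jb_{ij}w_j\big(|C_i\epsilon_i|^2-2\nu_{ij}'C_i\epsilon_i\big)\\
 &=-2\theta_i\epsilon_i'P_i^{-1}\epsilon_i+f_i'Q_i^{-1}f_i
 +\sum_jb_{ij}w_j\big(|y_j-\eta_{ij}|^2-|\nu_{ij}|^2\big).
\end{align*}
Using (\ref{R}) and writing $\psi_i=C_iP_iR_i^{-1}\hat x_i$, we obtain
\begin{align*}
 \frac{d}{dt}\,\hat x_i'R_i^{-1}\hat x_i
 \leq-2\theta_i\hat x_i'R_i^{-1}\hat x_i
 +\sum_jb_{ij}w_j\big(2\nu_{ij}'\psi_i-|\psi_i|^2\big)
 \leq-2\theta_i\hat x_i'R_i^{-1}\hat x_i+\sum_jb_{ij}w_j|\nu_{ij}|^2 .
\end{align*}
The terms in $|\nu_{ij}|^2$ cancel in the sum, so
\begin{align}\label{diss0}
 \dot V_i\leq-2\theta_iV_i+\sum_jb_{ij}w_j|y_j-\eta_{ij}|^2+f_i'Q_i^{-1}f_i .
\end{align}

For any vector $v$, the Cauchy--Schwarz inequality applied to
$v'x_j=v'\epsilon_j+v'\hat x_j$ gives $(v'x_j)^2\leq(v'\Sigma_jv)V_j$.
Therefore
\begin{align}\label{cs}
 x_j'\Sigma_j^{-1}x_j\leq V_j,\qquad |y_j|^2\leq(w_j^{-1}-1)V_j .
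\end{align}
This proves the first inequality in (\ref{cert}). A second application of
Cauchy--Schwarz gives $w_j|y_j-\eta_{ij}|^2\leq V_j+|\eta_{ij}|^2$, which is
also true for $j=0$. Thus (\ref{diss0}) implies
\begin{align}\label{diss}
 \dot V_i\leq-2\theta_iV_i+\kappa_i\big(W+\max_j|\eta_{ij}|^2\big)
 +f_i'Q_i^{-1}f_i .
\end{align}
The function $W$ is locally absolutely continuous, and at almost every time
$\dot W=\dot V_i$ for an index $i$ with $V_i=W$. For that index
$\dot W\leq-(2\lambda_i+\kappa_i)W+\kappa_i\beta$. Hence
$\dot W\leq-2\lambda(W-\beta)$ whenever $W>\beta$, and (\ref{cert}) follows.
\pfbox

It remains to keep $w_i$ away from zero. The next lemma is a form of the
standard upper bound for a Riccati equation, with the dependence on the quality
of the measurement made explicit. The compactness argument in its proof is
familiar from persistently excited systems \cite{ccls}.

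\begin{lemma}\label{le2}
Let $(C,A)$ be observable, $Q>0$ and $T,\delta,\kappa>0$. There is a constant
$c$ with the following property. Suppose that $P>0$ solves
$\dot P=AP+PA'+Q-sPC'CP$ on $[t-T,t]$, where $s\geq\omega b$ for a number
$\omega\in(0,1]$ and a measurable function $b$ with $0\leq b\leq\kappa$ and
$\int_{t-T}^tb\geq\delta$. Then $P(t)\leq(c/\omega)I$.
\end{lemma}

Proof: Translate time so that $t=0$, and let
$\mathcal{O}_b=\int_{-T}^0b(\tau)e^{A'\tau}C'Ce^{A\tau}d\tau$. For $v\neq0$
the analytic function $Ce^{A\tau}v$ has finitely many zeros in $[-T,0]$, so
$\mathcal{O}_b>0$. The admissible $b$ form a weak-$*$ compact subset of
$L^\infty[-T,0]$, on which $\mathcal{O}_b$ is weak-$*$ continuous. Hence
$\mathcal{O}_b^{-1}$ is bounded uniformly in $b$.

Given a unit vector $v$, let $\psi(\tau)=Ce^{A\tau}\mathcal{O}_b^{-1}v$ and
solve $\dot\zeta=-A'\zeta+bC'\psi$ with $\zeta(-T)=0$. Then $\zeta(0)=v$, and
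$\psi$ and $\zeta$ are bounded uniformly in $b$ and $v$. Moreover
\[
 \frac{d}{d\tau}\,\zeta'P\zeta
 =\zeta'Q\zeta-s|CP\zeta|^2+2b\,\psi'CP\zeta
 \leq\zeta'Q\zeta+\frac{b}{\omega}|\psi|^2 .
\]
Integration over $[-T,0]$ gives $v'P(0)v\leq c/\omega$.
\pfbox

\begin{theorem}\label{th2}
If the graph is uniformly connected, then $P_i$ and $R_i$ are bounded. In that
case $(\ref{ctrl})$ has bounded coefficients and, with $\beta$ as in
{\rm Theorem \ref{th1}},
\begin{align}\label{iss}
 \max_i\big(|x_i(t)|+|\hat x_i(t)|\big)\leq
 ce^{-\lambda(t-t_0)}\max_i\big(|x_i(t_0)|+|\hat x_i(t_0)|\big)+c\sqrt\beta,
 \qquad t\geq t_0\geq0 .
\end{align}
The constant $c$ depends on the graph, but the rate $\lambda$ does not.
\end{theorem}

Proof: Let $\bar a$ bound all the sums $\sum_ka_{ik}(t)$. If the edge $(i,j)$
satisfies the inequality in (\ref{uc}) at time $t$, then
$\int_{t-T}^tb_{ij}\geq\kappa_i\delta/(1+\bar a)$. Also $s_i\geq b_{ij}w_j$.
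Lemma \ref{le2}, applied to $(C_i,\tilde A_i)$ with $b=b_{ij}$ and
$\omega=\min_{[t-T,t]}w_j$, gives
\begin{align}\label{contact}
 \rho_i(t)\leq c\max_{\tau\in[t-T,t]}w_j(\tau)^{-1}.
\end{align}
Choose $h>0$ such that $\|e^{\tilde A_{F_j}t}\|^2\leq ce^{-2ht}$ for all
$j\in\cN$ and $t\geq0$. By (\ref{Sig}),
\begin{align}\label{fade}
 \|\Sigma_j(\tau)\|\leq ce^{-2h\tau}\|\Sigma_j(0)\|
 +c\int_0^\tau e^{-2h(\tau-r)}\rho_j(r)\,dr .
\end{align}
Since $\rho_j\geq1$, it follows that
$w_j(\tau)^{-1}\leq c\max_{r\in[0,\tau]}e^{-h(\tau-r)}\rho_j(r)$. This is also
true for $j=0$ if we set $\rho_0\equiv1$. Substitution into (\ref{contact})
yields
\[
 \rho_i(t)\leq ce^{hT}\max_{r\in[0,t]}e^{-h(t-r)}\rho_j(r).
\]
By uniform connectivity, the functions $q_i=\log\rho_i$ therefore satisfy
condition (ii) of Lemma \ref{le1}. They satisfy (i) by (\ref{grow}). So every
$P_i$ is bounded, and then every $R_i$ is bounded by (\ref{fade}). Since their
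inverses are bounded as well, $V_i$ is comparable to $|x_i|^2+|\hat x_i|^2$
uniformly in time. Now (\ref{iss}) follows from (\ref{cert}).
\pfbox

\begin{remark}{\em
The bound on $P_i$ supplied by (\ref{mb}) is doubly exponential in $N$, and we
do not claim that it is sharp. A better bound holds along persistent paths.
Suppose that agent $i$ is joined to node $0$ by a path of $\ell$ edges, each of
which satisfies the inequality in (\ref{uc}) for all $t\geq T$. Applying
(\ref{contact}) and (\ref{fade}) along the path gives
$\limsup_{t\to\infty}w_i(t)^{-1}\leq c^\ell$, and thus
$\limsup_{t\to\infty}|y_i(t)|^2\leq c^\ell\beta$ by (\ref{cert}). Here $c$
depends only on $T$, $\delta$, $\bar a$ and the designs of the agents on the
path. In particular it does not depend on $N$, and the bound remains valid if
other neighbors are cut off from the reference and diverge.
}\end{remark}

The next result turns local robustness tests into collective stability.

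\begin{cor}\label{rob}
Let the graph be uniformly connected and $\eta_{ij}=0$, and let the true agents
have matrices $A_i+\Delta A_i(t)$ and $B_i+\Delta B_i(t)$. If
\begin{align}\label{test}
 \big\|Q_i^{-1/2}\Delta A_i\,\Sigma_i^{1/2}\big\|
 +\big\|Q_i^{-1/2}\Delta B_i\,F_iR_i^{1/2}\big\|\leq\sqrt{\lambda_i}
\end{align}
for all $i$ and $t$, then the closed loop is uniformly exponentially stable with
rate $\lambda/2$. Condition $(\ref{test})$ holds for all sufficiently small
perturbations.
\end{cor}

Proof: Take $f_i=\Delta A_ix_i-\Delta B_iF_i\hat x_i$. By (\ref{cs}) and
(\ref{test}), $f_i'Q_i^{-1}f_i\leq\lambda_iV_i$. Then (\ref{diss}) gives
$\dot W\leq-\lambda W$. The matrices $\Sigma_i$ and $R_i$ do not depend on the
perturbations and are bounded by Theorem \ref{th2}, which gives both
assertions.
\pfbox

Agent $i$ can check (\ref{test}) from quantities that it already computes. We
also record the case of identical agents, where Theorem \ref{th2} removes both
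the instability threshold and the symmetry assumption of \cite{clh}, at the cost
of a dynamic protocol.

\begin{cor}\label{hom}
Let $\dot x_0=Ax_0$, $y_0=Cx_0$, and let all agents have the same controllable
and observable realization $(A,B,C)$, with $A$ arbitrary. For every $\lambda>0$
there is one controller of the form $(\ref{P})$--$(\ref{ctrl})$ which, used by
all agents, gives $x_i(t)-x_0(t)=O(e^{-\lambda t})$ for every $N$ and every
uniformly connected digraph.
\end{cor}

Proof: Choose $F$ with $A-BF+(\lambda+1)I$ Hurwitz, take $\kappa_i=1$, and apply
Theorem \ref{th2} to the states $x_i-x_0$.
\pfbox

\section{Output Consensus}

We return to the general agents (\ref{ag}), without disturbances. Each agent is
first supplied with those modes of the reference that it lacks. This takes the
place of the weighting functions in \cite{apgc}. The removal of the redundant
modes follows \cite{fr,gyss}.

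Assume (A1) and (A2). Let $\Theta_i$ be a matrix of full row rank with kernel
$\cV_i$. There are matrices $A_{0i}$ and $\bar\Gamma_i$ with
$\Theta_iA_0=A_{0i}\Theta_i$ and $\Gamma_i=\bar\Gamma_i\Theta_i$. Attach to
agent $i$ the compensator
\begin{align}\label{pre}
 u_i=\bar\Gamma_i\chi_i+v_{i1},\qquad\dot\chi_i=A_{0i}\chi_i+v_{i2},
\end{align}
with new input $v_i=(v_{i1},v_{i2})$. Its order is $n_0-\dim\cV_i$, so it is
absent when the agent already contains the reference dynamics. The compensated
agent has state $\bar x_i=(x_i,\chi_i)$, and we write
\[
 \bar A_i=\begin{bmatrix}A_i&B_i\bar\Gamma_i\\0&A_{0i}\end{bmatrix},\quad
 \bar B_i=\begin{bmatrix}B_i&0\\0&I\end{bmatrix},\quad
 \bar C_i=\begin{bmatrix}C_i&0\end{bmatrix},\quad
 \bar\Pi_i=\begin{bmatrix}\Pi_i\\\Theta_i\end{bmatrix}.
\]

\begin{lemma}\label{le3}
Under {\rm(A1)} and {\rm(A2)}, $(\bar A_i,\bar B_i,\bar C_i)$ is stabilizable
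and detectable, and
\begin{align}\label{im}
 \bar A_i\bar\Pi_i=\bar\Pi_iA_0,\qquad\bar C_i\bar\Pi_i=C_0 .
\end{align}
If $(A_i,B_i)$ is controllable, then so is $(\bar A_i,\bar B_i)$.
\end{lemma}

Proof: Equations (\ref{im}) restate (\ref{reg}). The feedback
$v_{i1}=-\bar\Gamma_i\chi_i+v$ decouples $(A_i,B_i)$ from the fully actuated
state $\chi_i$, which proves the claims on stabilizability and controllability.
Let $(x,\Theta_iv)$ be an unobservable state. By (\ref{im}), the free response
from $\bar\Pi_iv$ has output $C_0e^{A_0t}v$. Subtracting the free response from
$(x,\Theta_iv)$ gives $C_ie^{A_it}(\Pi_iv-x)\equiv C_0e^{A_0t}v$. Thus
$v\in\cV_i$ and $\Theta_iv=0$. So the unobservable states are those of the form
$(x,0)$ with $x$ unobservable for $(C_i,A_i)$, and their free responses decay
by (A1).
\pfbox

We call the observable part of $(\bar A_i,\bar B_i,\bar C_i)$, that is, its
quotient by the unobservable subspace, the {\it design model} of agent $i$. It
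is stabilizable and observable. The {\it proposed protocol} consists of
(\ref{pre}) together with (\ref{P})--(\ref{ctrl}) formed for the design model,
with $v_i$ in place of $u_i$. Its design uses only $(A_i,B_i,C_i)$ and
$(A_0,C_0)$. We can now state the main result.

\begin{theorem}\label{main}
For the MAS $(\ref{ag})$ the following statements are equivalent:
\begin{itemize}
\item[\rm(i)] Some linear protocol $(\ref{lp})$ achieves uniform output
consensus.
\item[\rm(ii)] The graph is uniformly connected, and every agent satisfies
{\rm(A1)} and {\rm(A2)}.
\end{itemize}
When they hold, the proposed protocol achieves uniform output consensus, and
$(\ref{c2})$ holds with $\mu=\min_i\lambda_i$. This rate can be assigned
arbitrarily if every $(A_i,B_i)$ is controllable.

Uniform connectivity, {\rm(A1)} and the solvability of $(\ref{reg})$ are also
necessary for protocols with state exchange.
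\end{theorem}

Proof: Assume (ii). Let $z_i$ be the image of $\bar x_i-\bar\Pi_ix_0$ in the
state space of the design model. By (\ref{im}), $z_i$ obeys the design model
with input $v_i$ and output $e_i=y_i-y_0$. Moreover $y_i-y_j=e_i-e_j$, with
$e_0=0$. Hence Theorem \ref{th2} applies to the states $z_i$. It shows that the
protocol has bounded coefficients, so that it is of the form (\ref{lp}), and it
gives (\ref{c2}) with $\mu=\lambda$. When $x_0=0$, the remaining coordinates of
$\bar x_i$ obey a Hurwitz system driven by $z_i$ and $v_i$, which gives
(\ref{c1}), possibly with a smaller rate. If $(A_i,B_i)$ is controllable, then
so is the design model, and $\lambda_i$ is arbitrary. This proves (i) and the
assertions about the proposed protocol.

Now assume (i). Write the closed loop as
$\dot X=\mathcal{A}(t)X+\mathcal{B}(t)x_0$, with $\mathcal{A}$ and
$\mathcal{B}$ bounded, and let $\Phi(t,\tau)$ be the transition matrix of
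$\mathcal{A}$. We proceed in four steps. The first three are valid with state
exchange.

{\it Step 1: condition {\rm(A1)}.} An uncontrollable mode of agent $i$ evolves
independently of the protocol. An unobservable mode gives a closed loop solution
in which all outputs and controller states vanish. By (\ref{c1}), both kinds of
modes must decay.

{\it Step 2: connectivity.} Suppose that the graph is not uniformly connected.
Fix $T>0$ and a unit vector $v$. For every $\delta>0$ there are $t_0\geq0$ and a
nonempty $S\subseteq\cN$ such that $\int_{t_0}^{t_0+T}a_{ij}<\delta$ for all
$i\in S$ and $j\notin S$, including $j=0$. Start from $X(t_0)=0$ and
$x_0(t_0)=v$. On $[t_0,t_0+T]$ all states are bounded by a constant that depends
on $T$ but not on $t_0$ or $\delta$. The agents in $S$ and their controllers
form a linear system with bounded coefficients and zero initial state. It is
forced only through the weights $a_{ij}$ with $i\in S$ and $j\notin S$. By
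Gronwall's inequality, $|y_i(t_0+T)|\leq c_T\delta$ for $i\in S$. Hence
(\ref{c2}) gives $|C_0e^{A_0T}v|\leq ce^{-\mu T}+c_T\delta$. Letting
$\delta\to0$, we find $\|C_0\|\leq ce^{-\mu T}\|e^{-A_0T}\|$ for all $T$. This
contradicts $C_0\neq0$.

{\it Step 3: the regulator equations.} The solution with $X(0)=0$ is
$X(t)=\Psi(t)x_0(t)$, where
\[
 \Psi(t)=\int_0^t\Phi(t,\tau)\mathcal{B}(\tau)e^{-A_0(t-\tau)}d\tau
\]
is bounded by (\ref{c1}). Along this solution $x_i=\Pi_i(t)x_0(t)$ and
$u_i=\Gamma_i(t)x_0(t)$, with bounded matrices $\Pi_i(t)$ and $\Gamma_i(t)$ that
satisfy
\begin{align}\label{dreg}
 \dot\Pi_i+\Pi_iA_0=A_i\Pi_i+B_i\Gamma_i .
\end{align}
By (\ref{c2}), $(C_i\Pi_i(t)-C_0)e^{A_0t}$ decays exponentially, so
$C_i\Pi_i(t)\to C_0$. Choose $t_k\to\infty$ such that the averages of $\Pi_i(t)$
and $\Gamma_i(t)$ over $[0,t_k]$ converge. The average of $\dot\Pi_i$ tends to
zero, so by (\ref{dreg}) the limits solve (\ref{reg}).

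{\it Step 4: the condition on $\cV_i$.} Let $v\in\cV_i$, with
$C_ie^{A_it}x\equiv C_0e^{A_0t}v$, and take the solution of Step 3 with
$x_0(0)=v$. All errors $e_j=y_j-y_0$ decay exponentially. Let $Y(t)$ be the
vector whose $i$th block is $(x_i(t)-e^{A_it}x,\ \xi_i(t))$ and whose other
blocks are zero. The outputs associated with $Y$ are $e_i$ at agent $i$ and zero
elsewhere. Thus all relative outputs decay exponentially, both for $Y$ and for
the true solution. Without state exchange the agents are coupled only through
these relative outputs, so $\dot Y-\mathcal{A}(t)Y$ decays exponentially. By
(\ref{c1}) so does $Y$. Hence $\xi_i$, and by (\ref{lp}) also
$u_i=\Gamma_i(t)e^{A_0t}v$, decay exponentially. This holds for all $v$ in a
basis of $\cV_i$, and $\cV_i$ is invariant under $e^{-A_0t}$. Therefore
$\Gamma_i(t)v\to0$ for every $v\in\cV_i$, and the limit obtained in Step 3
satisfies (A2).
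\pfbox

\begin{remark}{\em
For $N=1$ and $a_{10}\equiv1$, Theorem \ref{main} says that (A1) and (A2) are
exactly the conditions under which a single agent can track the reference from
its own tracking error. So a uniformly connected network imposes no further
condition on the agents. By Remark \ref{rem1}, if $A_0$ is diagonalizable or the
rank condition stated there holds, then (ii) is also necessary and sufficient
for protocols with state exchange.
}\end{remark}

\section{Two Illustrative Examples}

The proposed protocol asks for two things. The relative outputs are weighted by
$w_j$ before they are summed, and some side information accompanies each of
them. The examples below show what fails without these features. In both, the
graph is uniformly connected and Theorem \ref{main} applies.

The protocols of \cite{apgc,gyss,mydj} see the relative outputs only through the
sums
\begin{align}\label{sum}
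 \zeta_i=\sum_ja_{ij}(t)(y_i-y_j).
\end{align}
Take two agents and a reference that are all harmonic oscillators, with
\[
 A_0=A_i=\begin{bmatrix}0&1\\-1&0\end{bmatrix},\qquad
 B_i=\begin{bmatrix}0\\1\end{bmatrix},\qquad
 C_0=C_i=\begin{bmatrix}1&0\end{bmatrix}.
\]
Let the weights have period $2\pi$, and let their only nonzero values on
$[0,2\pi)$ be
\begin{align*}
 a_{10}&=\cos t-\sin t,& a_{12}&=\sin t& &\mbox{on }[0,\pi/4),\\
 a_{20}&=\sin t-\cos t,& a_{21}&=\cos t& &\mbox{on }[\pi/4,\pi/2).
\end{align*}
Both agents measure the reference in every period.

\begin{prop}
For this MAS, no controller whose only measurements are $\zeta_1$ and $\zeta_2$
gives $y_i-y_0\to0$, $i=1,2$, for all initial states of the agents. This includes
nonlinear and centralized controllers that know the weights.
\end{prop}

Proof: The functions $y_1=\sin t$ and $y_2=\cos t$ are free responses of the
agents. With $y_0=0$, substitution into (\ref{sum}) gives
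$\zeta_1=\zeta_2\equiv0$. Adding these free responses to a closed loop
trajectory therefore leaves all measurements unchanged, and produces another
closed loop trajectory with the same inputs. The tracking errors cannot tend to
zero along both.
\pfbox

In particular, no choice of $D$ or of the gains extends the protocol of
\cite{apgc} to all uniformly connected digraphs.

For the second example take three agents $\dot x_i=x_i+u_i$, $y_i=x_i$, and a
constant reference whose value is zero. Each agent measures exactly one node at
any time, with unit weight. Agent 1 measures the reference and agent 3 measures
agent 2. Agent 2 measures agent 1 when $\alpha(t)=1$ and agent 3 when
$\alpha(t)=0$. Without side information, in particular without being told whom
it is measuring, agent $i$ can only feed its single measurement $\zeta_i$ to a
controller that is fixed in advance. We consider controllers
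\begin{align}\label{blind}
 \begin{bmatrix}\dot\xi_i\\u_i\end{bmatrix}=G_i(t)\xi_i+H_i(t)\zeta_i .
\end{align}

\begin{prop}
For any three controllers $(\ref{blind})$ with bounded measurable coefficients,
there is a piecewise constant $\alpha:[0,\infty)\to\{0,1\}$ for which the graph
is uniformly connected and the closed loop has an unbounded solution.
\end{prop}

Proof: Keep agent 1 and its controller at rest. Then
$\zeta_2=y_2-y_3+\alpha y_3$ and $\zeta_3=y_3-y_2$, so the remaining states obey
$\dot X=(\mathcal{A}_0(t)+\alpha(t)\mathcal{A}_1(t))X$ with bounded
$\mathcal{A}_0$ and $\mathcal{A}_1$. Let $\Phi_\alpha(t)$ be the transition
matrix from time $0$. We also write $\Phi_z(t)$ when $\alpha$ is replaced by a
complex constant $z$.

We first show that $\Phi_\varepsilon$ is unbounded for some
$\varepsilon\in(0,1)$. The function $\phi_t(z)=t^{-1}\log\|\Phi_z(t)\|$ is
continuous and subharmonic in $z$, and $\phi_t\leq K$ on the closed unit disc for
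a constant $K>0$ independent of $t$. For $z=0$ there is the solution
$x_2=x_3=e^t$ with zero controller states, so $\phi_t(0)\geq1$. Suppose that
$\Phi_z$ is bounded for each $z\in(0,1)$. Then
$\limsup_{t\to\infty}\phi_t(z)\leq0$ for these $z$. Let $\omega_r$ be the
harmonic measure at $0$ of the unit disc slit along $[r,1]$, where $0<r<1$. It
gives the unit circle the mass $\frac4\pi\arctan\sqrt r$, as one sees from the
conformal map $z\mapsto z/(1+z)^2$ followed by a square root; see \cite{ran} for
harmonic measure. Subharmonicity and Fatou's lemma now give
\[
 1\leq\limsup_{t\to\infty}\int\phi_t\,d\omega_r
 \leq\frac{4K}{\pi}\arctan\sqrt r ,
\]
which is false for small $r$. This proves the claim.

Next we replace the constant $\varepsilon$ by a switching signal, in the manner
of the relaxation theorem of \cite{isw}. On $[k,k+1)$ let $\alpha$ be a square
wave with mean $\varepsilon$ and a whole number of periods. As that number
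grows, $\alpha\to\varepsilon$ weak-$*$, and the transition matrix over the
interval converges to the one for the constant $\varepsilon$. So the numbers of
periods can be chosen successively such that
$M_k=\Phi_\varepsilon(k)^{-1}\Phi_\alpha(k)$ satisfies
$\|M_{k+1}-M_k\|\leq2^{-k-2}$. Then $\|M_k-I\|\leq1/2$ and
$\|\Phi_\varepsilon(k)\|\leq2\|\Phi_\alpha(k)\|$ for all $k$. Since the
coefficients are bounded, $\Phi_\varepsilon$ is unbounded along the integers.
Hence $\Phi_\alpha$ is unbounded, and so is one of its columns. Finally
(\ref{uc}) holds with $T=2$ and $\delta=\varepsilon$.
\pfbox

Under the proposed protocol, agent 2 receives $w_1$ or $w_3$ together with its
measurement. This is enough for consensus at any prescribed rate.

\section{Conclusion}

We have characterized when heterogeneous linear agents that measure only
relative outputs can reach uniform output consensus by a linear protocol. The
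graph must be uniformly connected and each agent must be able to track the
reference by itself, and nothing more is needed. A protocol designed without
knowledge of the graph solves every solvable instance. It keeps the local state
feedback gains and their decay rate, and its collective robustness can be
verified locally. Three questions remain open. The first is the true growth with
$N$ of the constant in (\ref{iss}). The second is whether the broadcast scalar
can be dispensed with when the controllers are nonlinear or know the identities
of their neighbors. The third is whether the instability threshold of \cite{wzf}
can be removed in the same way when there is no reference node.

\end{document}
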